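\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{r_{\max}}

\begin{document}

\title[Ancient $\kappa$-solutions on $S^3$]{A short proof of the classification of ancient $\kappa$-solutions on $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle, Daskalopoulos, and \v Se\v sum showed that the shrinking round spheres and Perelman's solution are the only ancient $\kappa$-solutions to the Ricci flow on $S^3$. We give a short proof. Rotational symmetry comes from a dimension count for two linear heat equations. Uniqueness comes from an $L^1$ estimate and the Liouville theorem for the heat equation on the line. The proof uses neither the classification of noncompact $\kappa$-solutions nor the known asymptotics of compact ones.
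\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A Ricci flow $\partial_t g=-2\Ric$ is ancient if it is defined on a time interval which is unbounded below. Such flows arise as blow-up limits at singularities, and one would like to list them. On $S^2$, the list consists of the shrinking spheres and the King--Rosenau solution \cite{DHS}.

In dimension three, the relevant class is that of Perelman's $\kappa$-solutions \cite{P1}. These are the complete, non-flat ancient flows which have bounded nonnegative curvature and are $\kappa$-noncollapsed on all scales. Brendle \cite{B} proved that a noncompact one is the Bryant soliton or is covered by a shrinking cylinder. On $S^3$, Perelman \cite[Section 1.4]{P2} constructed a $\kappa$-solution which is not round. We use the word \emph{oval} for any $\kappa$-solution on $S^3$ other than a family of shrinking round spheres. Our purpose is to give short proofs of the following results of Brendle, Daskalopoulos, and \v Se\v sum \cite{BDS}.

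\begin{theorem}\label{symmetry}
Every oval is rotationally symmetric.
\end{theorem}

\begin{theorem}\label{uniqueness}
Any two rotationally symmetric ovals agree after a diffeomorphism, a time translation, and a parabolic rescaling.
\end{theorem}

Since Perelman's solution is an oval, the classification follows.

\begin{theorem}\label{main}
Up to diffeomorphisms, time translations, and parabolic rescalings, the only ancient $\kappa$-solutions on $S^3$ are the shrinking round spheres and Perelman's solution.
\end{theorem}

Theorem \ref{symmetry} was announced in \cite{B}. Its proof in \cite{BDS} rests on the noncompact classification and the Neck Improvement Theorem of \cite{B}. Bamler and Kleiner \cite{BK1} gave another proof, based on their strong stability theorem \cite{BK2} and on the rotationally symmetric case of \cite{B}. The proof of Theorem \ref{uniqueness} in \cite{BDS} starts from the sharp asymptotics of \cite{ABDS}. It combines weighted energy estimates in the tip and cylindrical regions with an ODE for the neutral mode of the difference of two solutions. This scheme comes from mean curvature flow \cite{ADS}, and it extends to higher dimensions \cite{BDNS}. More recently, Bamler and Lai \cite{BL} obtained expansions to all orders for asymptotically cylindrical Ricci flows. Li, Qu, Song, and Wu \cite{LQSW} combine these expansions with weighted estimates for the Lichnerowicz heat equation in their classification of four-dimensional $\kappa$-solutions, which takes Theorem \ref{main} as an input.

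None of these results is used below, and the Bryant soliton plays no role. We rely on the work of Hamilton and Perelman recalled in Section \ref{background}, on two pointwise formulas stated at the start of Section \ref{counting}, and on standard linear parabolic theory.

The paper is organized as follows. In Section \ref{counting}, we consider ancient solutions of controlled growth to two linear equations on an oval. The heat equation for vector fields has at least $8$ independent solutions, and the Lichnerowicz heat equation has at most $7$. The map $X\mapsto\mathscr{L}_Xg$ sends the first space to the second, and its image has codimension at least $2$. This leaves three Killing fields, and Theorem \ref{symmetry} follows. The use of these two equations together with the Anderson--Chow estimate is due to Brendle \cite{B}. We control the regions of high curvature by the vanishing argument of Bamler and Kleiner \cite[Theorem 9.8]{BK2}. Law \cite{Law} used a rank--nullity count to produce Killing fields on Ricci solitons. For dimension bounds on spaces of ancient caloric functions, see \cite{CM}.

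In Section \ref{apriori}, we estimate the third derivative of the profile of a symmetric oval by the maximum principle. This one estimate yields the part of the asymptotics of \cite{ABDS} that we need.

In Section \ref{matching}, we normalize two ovals so that their profiles agree to second order at one point, and we reduce Theorem \ref{uniqueness} to two propositions. The first, proved in Section \ref{outer}, shows that the difference of the profiles near the equator controls the difference up to the tips. The point is that the reciprocal of the slope, as a function of the radius, solves an equation in divergence form. Kato's inequality then gives an $L^1$ estimate which requires no knowledge of the shape of the tips. This technique goes back to Herrero and Pierre \cite{HP}; Daskalopoulos and S\'aez \cite{DS} applied it to rotationally symmetric graphs moving by mean curvature. The second proposition, proved in Section \ref{inner}, shows that the difference vanishes near the equator. It follows from a blow-up argument in the manner of Simon \cite{S}.

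\section{Background on ancient $\kappa$-solutions}\label{background}

All $\kappa$-solutions are three-dimensional and defined for $t\le0$. The letters $C$ and $c$ denote positive constants which may change from line to line. We write
\[\mathcal{P}(x,t,S):=B_{g(t)}(x,Sr)\times[t-Sr^2,t],\qquad r=R(x,t)^{-1/2}.\]
The next two theorems are from \cite{H3}, \cite[Sections 7 and 11]{P1}, and \cite[Section 1]{P2}. Detailed proofs are given in \cite{KL}, \cite[Chapter 9]{MT}, and \cite{Ye}.

\begin{theorem}[Hamilton, Perelman]\label{compactness}
Fix $\kappa>0$. Every $\kappa$-solution satisfies $R>0$, $0\le\partial_tR\le CR^2$, and $|\nabla^j\mathrm{Rm}|\le C_jR^{1+j/2}$. Every sequence of pointed $\kappa$-solutions with $R(x_k,0)=1$ subconverges smoothly to a $\kappa$-solution. In particular, $R\le C(S)\,R(x,t)$ on $\mathcal{P}(x,t,S)$.
\end{theorem}

Fix a point $x_0$. The reduced distance is
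\[\ell(x,t):=\frac1{2\sqrt{|t|}}\,\inf_\gamma\int_t^0\sqrt{|t'|}\,(R+|\dot\gamma|^2)\,dt',\]
where the infimum is over paths with $\gamma(t)=x$ and $\gamma(0)=x_0$.

\begin{theorem}[Perelman]\label{reduced}
On a $\kappa$-solution, we have $\min\ell(\cdot,t)\le\frac32$ and
\begin{equation}\label{ell}
|\nabla\ell|^2\le C\ell/|t|,\qquad d_{g(t)}(x,y)^2\le C|t|\,(1+\ell(x,t)+\ell(y,t)).
\end{equation}
Suppose that $\lambda_k\to\infty$ and $\ell(y_k,-\lambda_k)\le\frac32$. Along a subsequence, the flows $\lambda_k^{-1}g(\lambda_kt)$, $t<0$, based at $y_k$, converge smoothly to a quotient of a shrinking round sphere or cylinder. The functions $\ell(\cdot,\lambda_kt)$ converge locally uniformly to a smooth function satisfying $\Ric+\nabla^2\ell=g/(2|t|)$ and $\partial_t\ell=|\nabla\ell|^2$.
\end{theorem}

The distance bound in \eqref{ell} is Lemma 3.2 in Part I of \cite{Ye}. We call a limit as in Theorem \ref{reduced} a \emph{blow-down at the scales $\lambda_k$}.

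\begin{proposition}\label{oval}
An oval has positive sectional curvature, and $R\ge c/|t|$ for $t\le-1$. Every blow-down is the cylinder $dz^2+2|t|\,g_{S^2}$, with $\ell=z^2/(4|t|)+\mathrm{const}$. In particular, $|t|^{-1/2}\operatorname{diam}g(t)\to\infty$ as $t\to-\infty$.
\end{proposition}

\textbf{Proof.}
Since $S^3$ does not split, Hamilton's strong maximum principle \cite{H2} gives positive curvature. The bound for $R$ follows from $|\partial_tR^{-1}|\le C$ and compactness. A compact blow-down would be a round $S^3$. The pinching conditions $\Ric\ge cRg$ are preserved \cite{H1}, so the flow itself would then be round. A noncompact proper quotient of the cylinder contains $\mathbb{RP}^2$, which does not embed in $S^3$. This leaves the cylinder, where the two equations for $\ell$ give the stated formulas after a translation in $z$. \qed\medskip

Let $P_0=1$, $P_1=z$, $P_2=z^2+2t,\dots$ be the heat polynomials. For each $t<0$, they are rescaled Hermite polynomials and form an orthogonal basis of $L^2(\mathbb{R},e^{-z^2/(4|t|)}dz)$.

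\begin{lemma}\label{liouville}
Let $I\subset(-\infty,0)$ be an interval. Suppose that $v_t=v_{zz}$ and $|v|\le C|t|^\gamma(1+z^2/|t|)^m$ on $\mathbb{R}\times I$. Then $v=\sum_jc_jP_j$, where each $c_j$ is constant and $|c_j|\le C_j|t|^{\gamma-j/2}$ for all $t\in I$.
\end{lemma}

\textbf{Proof.}
Up to a numerical factor, $c_j=\int v\,\partial_z^j(|t|^{-1/2}e^{-z^2/(4|t|)})\,dz$. This gives the bound. The second factor in the integrand solves the backward heat equation, so $c_j$ is constant. \qed

\section{A dimension count and proof of Theorem \ref{symmetry}}\label{counting}

Let $(M,g(t))$ be an oval. We study the equation
\begin{equation}\label{linear}
\partial_tu=\Delta_Lu,
\end{equation}
where $u$ is a one-form (the case $n=1$) or a symmetric two-tensor (the case $n=2$), and $\Delta_L$ is the Lichnerowicz Laplacian. On one-forms, $\Delta_L=\Delta-\Ric$. We use two pointwise facts.

First, $u=g(X,\cdot)$ solves \eqref{linear} if and only if $\partial_tX=\Delta X+\Ric(X)$. In that case, $\mathscr{L}_Xg$ also solves \eqref{linear}; see \cite[Section 5]{B}.

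Second, for a solution of \eqref{linear} on any $\kappa$-solution, the function $v=R^{2-2n}|u|^2$ satisfies
\begin{equation}\label{AC}
\partial_tv\le\Delta v+2(n-1)\,\langle\nabla\log R,\nabla v\rangle.
\end{equation}
For $n=1$, this holds because $(\partial_t-\Delta)|u|^2=-2|\nabla u|^2$. For $n=2$, it is the estimate of Anderson and Chow \cite{AC}.

For $t\le-1$, we define
\[\rho:=\sqrt{|t|}\,(1+\ell),\qquad W_n:=R^{(n+1)/2}\rho^{7/2},\qquad\gamma_1:=\tfrac34,\qquad\gamma_2:=\tfrac14.\]
Let $\mathcal{A}_n$ be the space of solutions of \eqref{linear} on $M\times(-\infty,-1]$ for which $|u|/W_n$ is bounded.

Whenever we rescale the flow to $\lambda^{-1}g(\lambda t)$, we rescale $u$ to $\lambda^{-\gamma_n-n/2}u(\lambda t)$. This preserves $|u|/W_n$. By interior estimates, solutions with $|u|\le W_n$ therefore subconverge along a blow-down to a solution on the cylinder with
\begin{equation}\label{growth}
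|u|\le C|t|^{\gamma_n}(1+z^2/|t|)^{7/2}.
\end{equation}

On the cylinder, we separate variables. Take an eigentensor of $-\Delta_L$ on the unit sphere, of rank $i\le n$ and with eigenvalue $\mu$. Let $\Theta$ be its symmetric product with $n-i$ copies of $dz$. Then $|t|^{\mu/2}P_j\,\Theta$ solves \eqref{linear}. We call this solution a \emph{mode} of degree $(\mu+j-i)/2$. At each time, the modes built from an orthogonal eigenbasis form an orthogonal basis for the $L^2$ product with weight $e^{-z^2/(4|t|)}$.

The eigenvalues $\mu$ on functions are $0,2,6,\dots$, with multiplicities $1,3,5,\dots$. On one-forms they are $2,6,\dots$, with multiplicities $6,10,\dots$. On tracefree two-tensors, $\Delta_L=\Delta-4$, so $\mu\ge4$. Hence the modes of degree less than $\gamma_n$ are the following, where $f$ denotes an eigenfunction and $\beta$ an eigenform.
\[\begin{array}{c|c|c|c|c}
n&\Theta&\mu&j&\text{number}\\ \hline
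1&dz&0&0,1&2\\
1&\beta&2&0&6\\ \hline
2&dz^2&0&0&1\\
2&g_{S^2}&0&0,1,2&3\\
2&f\,g_{S^2}&2&0&3
\end{array}\]
Let $E_n$ be their span, so that $\dim E_1=8$ and $\dim E_2=7$.

\begin{lemma}\label{modes}
Let $u$ be a solution on the cylinder which satisfies \eqref{growth} on a time interval $I\subset(-\infty,0)$. If $\inf I=-\infty$, then $u\in E_n$. If $\sup I=0$, then $u$ is orthogonal to $E_n$ at each time in $I$.
\end{lemma}

\textbf{Proof.}
The component of $u$ along $\Theta$ is $|t|^{\mu/2}v(z,t)\,\Theta$, where $v_t=v_{zz}$. By Lemma \ref{liouville}, the coefficient of a mode of degree $d$ is a constant which is $O(|t|^{\gamma_n-d})$ on $I$. No degree equals $\gamma_n$, so we can let $t\to-\infty$ or $t\to0$. \qed

\begin{lemma}\label{weight}
If $t\le-1$, then $\rho\le\big(1+C(S)\,(1+\ell(x,t))^{-1/2}\big)\,\rho(x,t)$ on $\mathcal{P}(x,t,S)$.
\end{lemma}

\textbf{Proof.}
Let $(x',t')\in\mathcal{P}(x,t,S)$, and allow $C$ to depend on $S$. Since $R(x,t)^{-1}\le C|t|$, we have $|t'|\le C|t|$, and \eqref{ell} gives $\sqrt{\ell(x',t)}\le\sqrt{\ell(x,t)}+C$. Theorem \ref{compactness} gives $\int_{t'}^tR(x',\cdot)\le C$. Extending paths by the constant path at $x'$, we obtain
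\[\sqrt{|t'|}\,\ell(x',t')\le\sqrt{|t|}\,\ell(x',t)+C\sqrt{|t|}.\]
Thus $\rho(x',t')\le\sqrt{|t|}\,\big(\ell(x,t)+C\sqrt{\ell(x,t)}+C\big)$. \qed\medskip

The next lemma shows that $|u|/W_n$ can only be close to its supremum in the region seen by a blow-down.

\begin{lemma}\label{tight}
Let $u_k$ solve \eqref{linear} for $s_k\le t\le T_k$, where $T_k\le-1$ and $s_k=-\infty$ is allowed. Suppose that $|u_k|\le W_n$ everywhere and $|u_k|\ge\frac12W_n$ at $(x_k,t_k)$. If $t_k\to-\infty$ and $s_k/t_k\to\infty$, then $\ell(x_k,t_k)$ and $t_k/T_k$ are bounded.
\end{lemma}

\textbf{Proof.}
Suppose that $\ell(x_k,t_k)\to\infty$ along a subsequence. Rescale the flow about $(x_k,t_k)$ so that $R=1$ there. After multiplying $u_k$ by a constant, we have
\[|u_k|\le R^{(n+1)/2}\,(\rho/\rho(x_k,t_k))^{7/2}\]
in the rescaled metric, and $|u_k|\ge\frac12$ at the base point. Moreover, $R(x_k,t_k)(t_k-s_k)\to\infty$, since $R\ge c/|t|$. By Theorem \ref{compactness} and Lemma \ref{weight}, a subsequence converges to a nonzero ancient solution $u$ on a $\kappa$-solution, with $|u|\le R^{(n+1)/2}$.

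We rule this out as in \cite{BK2}. The function $v$ in \eqref{AC} satisfies $v\le R^{3-n}$. So its supremum over space-time is finite and positive, and $R$ stays between two positive constants along a maximizing sequence. After taking a further limit along this sequence, we may assume that the supremum is attained at the final time. By the strong maximum principle, $v$ is a positive constant. Then $R\ge c>0$ at all points and all times. This is impossible for an ancient flow, because $\partial_tR\ge\Delta R+\frac23R^2$.

Hence $\ell(x_k,t_k)$ is bounded. Now suppose that $t_k/T_k\to\infty$ along a subsequence, and blow down at the scales $|t_k|$. By \eqref{ell}, the points $x_k$ stay in a compact part of the cylinder. We obtain a nonzero solution which satisfies \eqref{growth} on $(-\infty,0)$, contrary to Lemma \ref{modes}. \qed

\begin{proposition}\label{upper}
We have $\dim\mathcal{A}_2\le7$.
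\end{proposition}

\textbf{Proof.}
Fix a blow-down at scales $|T_k|$, where $T_k\to-\infty$. If $\dim\mathcal{A}_2\ge8$, there is a nonzero $u_k\in\mathcal{A}_2$ whose rescaling, pulled back to the cylinder, is orthogonal to $E_2$ in $L^2(S^2\times[-1,1])$ at time $-1$. By forward uniqueness, $u_k$ is not identically zero for $t\le T_k$. Normalize it so that $\sup_{t\le T_k}|u_k|/W_2=1$, and choose $(x_k,t_k)$ with $t_k\le T_k$ where this ratio is at least $\frac12$.

By Lemma \ref{tight} and \eqref{ell}, the rescaled points $(x_k,t_k)$ stay in a compact set. So $u_k$ subconverges to a nonzero solution on the cylinder for $t\le-1$. By Lemma \ref{modes}, the limit lies in $E_2$. This contradicts the orthogonality condition. \qed

\begin{proposition}\label{lower}
We have $\dim\mathcal{A}_1\ge8$.
\end{proposition}

\textbf{Proof.}
Fix a blow-down at scales $|s_k|$, where $s_k\to-\infty$, and a nonzero function $\chi(z)\ge0$ in $C_c^\infty(\mathbb{R})$. For $\bar u\in E_1$, transplant $\chi\,\bar u(\cdot,-1)$ to $M$ at time $s_k$, and solve \eqref{linear} on $[s_k,-1]$. For large $k$, this defines an eight-dimensional space $\mathcal{E}_k$ of solutions.

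We claim that there is a time $T$, independent of $k$, such that $|u|/W_1$ attains its maximum in $M\times[T,-1]$ for every $u\in\mathcal{E}_k$. Otherwise, along a subsequence, there are $u_k\in\mathcal{E}_k$ for which the maximum equals $1$ and is attained at times $t_k\to-\infty$. Lemma \ref{tight}, with $T_k=-1$, forces $s_k/t_k$ to be bounded.

Rescale by $|s_k|$. The initial values become $\chi\,\bar u_k(\cdot,-1)$, with $\bar u_k$ bounded in $E_1$, and we may assume that $\bar u_k\to\bar u$. The solutions subconverge to a solution on $[-1,0)$ which satisfies \eqref{growth} and has initial value $\chi\,\bar u(\cdot,-1)$. By Lemma \ref{modes}, this initial value is orthogonal to $\bar u(\cdot,-1)$, so $\bar u=0$. In the original scale, this says that $\sup_M|u_k|=o(|s_k|^{3/4})$ at time $s_k$. By \eqref{AC}, the same bound holds at time $t_k$. But $W_1(\cdot,t_k)\ge c|t_k|^{3/4}\ge c|s_k|^{3/4}$. This contradiction proves the claim.

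The claim, the maximum principle, and interior estimates give
\[\sup|u|/W_1\le C\sup_M|u(\cdot,T)|\le C\,\|u\|_{L^2(M\times[T-1,T])}\]
for all $u\in\mathcal{E}_k$ and all large $k$. Choose bases of the spaces $\mathcal{E}_k$ which are orthonormal for the norm on the right. They subconverge smoothly to eight orthonormal elements of $\mathcal{A}_1$. \qed\medskip

\textbf{Proof of Theorem \ref{symmetry}.}
If $u=g(X,\cdot)\in\mathcal{A}_1$, then interior estimates and Lemma \ref{weight} give $|\nabla u|\le CR^{1/2}W_1=CW_2$. Hence $u\mapsto\mathscr{L}_Xg$ maps $\mathcal{A}_1$ to $\mathcal{A}_2$.

The tensors $\Ric$ and $g+2t\Ric$ solve \eqref{linear}. They are bounded by $C|t|R\le CW_2$, so they lie in $\mathcal{A}_2$. If a nontrivial linear combination of them were in the image of our map, then $g(t)$ would be a Ricci soliton for all but at most one $t\le-1$. By Hamilton's convergence theorem \cite{H1}, a soliton on $S^3$ with positive curvature is round, so this does not happen. Thus the image has dimension at most $5$, and the kernel has dimension at least $3$. For an element of the kernel, $X$ is a Killing field at each time, and so $\partial_tX=\Delta X+\Ric(X)=0$.

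It follows that a compact connected Lie group $\Gamma$ of dimension at least $3$ acts effectively on $M$ and preserves $g(t)$ for $t\le-1$. By forward uniqueness, it does so for all $t$. If the principal orbits have dimension $d$, then $\dim\Gamma\le d(d+1)/2$, so $d\ge2$.

Suppose that $d=3$. For $-t$ large, the smallest Ricci eigenvalue is simple on a nearly cylindrical neck, and hence everywhere. The orthogonal complement of its eigenspace is a plane bundle over $S^3$, and is therefore trivial. But its restriction to a cross-section of the neck is isomorphic to $TS^2$, a contradiction.

So $d=2$, and the principal orbits are closed surfaces with a three-dimensional isometry group. Since $\mathbb{RP}^2$ does not embed in $S^3$, they are round spheres, $\Gamma=SO(3)$, and all other orbits are points. The orbit space is an interval, because $M$ is simply connected. Hence the flow is rotationally symmetric. \qed

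\section{A priori estimates for rotationally symmetric solutions}\label{apriori}

We write a rotationally symmetric $\kappa$-solution as $g=ds^2+F^2g_{S^2}$, where $s$ is arclength. We put
\[p:=F_s,\qquad q:=-FF_{ss},\qquad H:=\tfrac12F^2+t.\]
The function $H$ is taken from \cite{BDS}. The sectional curvatures are $K:=q/F^2$ and $(1-p^2)/F^2$. Thus $q\ge0$, $|p|\le1$, and $RF^2=4q+2(1-p^2)$. Moreover,
\[H_s=Fp,\qquad H_{ss}=p^2-q,\qquad q_s=-H_{sss}-2pq/F.\]
With $\partial_t$ taken at a fixed point of the manifold, the Ricci flow reads
\[F_t=F_{ss}-(1-p^2)/F,\qquad\partial_t(ds)=-2K\,ds.\]

\begin{lemma}\label{equations}
Let $\D:=\partial_t-\partial_s^2+2F^{-1}p\,\partial_s$. Then $\D H=2p^2$, $\D H_s=2p^3/F$, and
\begin{align*}
F^2\,\D p&=p\,(1-p^2-2q),\\
F^2\,\D q&=2q^2+2p^2(1-p^2),\\
F^2\,\D H_{ss}&=-4q\,(q+p^2),\\
F^2\,\D H_{sss}&=(2q+p^2)\,(6H_{sss}+16pq/F).
\end{align*}
\end{lemma}

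\textbf{Proof.}
The flow equations give $\D F=(3p^2-1)/F$, $\D H=2p^2$, and
\[\D\,\partial_s=\partial_s\,\D+F^{-2}(4q+2p^2)\,\partial_s.\]
Apply the last identity once to $F$ and three times to $H$. Then use $q=p^2-H_{ss}$. \qed

\begin{lemma}\label{scale}
We have $RF^2\le C$ and $F^j|\partial_s^jp|\le C_j$, with constants depending only on $\kappa$ and $j$.
\end{lemma}

\textbf{Proof.}
If $q\le1$, then $RF^2\le6$. At a point $x$ with $q\ge1$, we have $K\ge R/6$ and $R^{-1/2}\le F/2$. By Theorem \ref{compactness} and $|p|\le1$, the inequalities $K\ge R(x)/12$ and $F\ge F(x)/2$ hold on an interval of length $cR(x)^{-1/2}$. Since $p_s=-KF$, this gives $2\ge\int KF\,ds\ge cR(x)^{1/2}F(x)$. The remaining bounds follow by differentiating $p_s=-KF$. \qed\medskip

We will take limits, as in Theorem \ref{compactness}, about points where $RF^2\ge c$. By Lemma \ref{scale}, the rescaled orbits through these points have radius comparable to $1$. So the $SO(3)$-actions and the functions $F$ pass to the limit.

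The next statement is a consequence of \cite{B}, but it has a short direct proof.

\begin{proposition}\label{bounded}
If $F$ is bounded on a time slice of a noncompact rotationally symmetric $\kappa$-solution, then $p=0$ on that slice.
\end{proposition}

\textbf{Proof.}
Consider all noncompact rotationally symmetric $\kappa$-solutions for a fixed $\kappa$. The estimates below are uniform over this class. Orient $s$ so that its range is unbounded above. Since $F$ is concave and positive, $p$ is nonnegative and nonincreasing. On the interval $[s,s+F(s)]$, we have $0\le p\le p(s)$ and $|p_{sss}|\le CF(s)^{-3}$. Interpolation gives $q=F|p_s|\le Cp^{2/3}$.

We improve the exponent by means of the following claim:
\[\text{if $1\le\alpha\le2$ and $(\alpha-1)\,q^2\le\tfrac1{10}p^2$ for small $p$, then $q=O(p^\alpha)$.}\]
Choose $p_1>0$ so that this hypothesis and the inequalities $p,q\le\frac1{100}$ hold whenever $p\le p_1$. Let $A:=p_1^{-\alpha}\ge100$. Let $\eta$ be the supremum of $(q-Ap^\alpha)/\sqrt p$ over all points with $0<p\le p_1$ in all solutions of the class. Suppose that $\eta>0$. The quotient is at most $Cp^{1/6}$, and it is negative where $p=p_1$. By compactness, the supremum is attained on some solution, at a point with $0<p<p_1$.

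Put $\phi(p):=\eta\sqrt p+Ap^\alpha$. At this point, $q=\phi(p)$ and $\D(q-\phi(p))\ge0$. We also have $p^2\le q/100$, $p\phi'\ge q/2$, and $q^2\phi''\le2(\alpha-1)q^3/p^2\le q/5$. Hence
\begin{align*}
F^2\,\D(q-\phi(p))&=2q^2+2p^2(1-p^2)-(1-p^2-2q)\,p\phi'+q^2\phi''\\
&\le(0.02+0.02-0.45+0.2)\,q<0.
\end{align*}
This contradiction proves the claim.

Apply the claim with $\alpha=1$, then with some $\alpha$ slightly larger than $1$, and then with $\alpha=2$. Since $q$ is bounded, we obtain $q\le Cp^2$ everywhere. Therefore $(F^Cp)_s=F^{C-1}(Cp^2-q)\ge0$. If $F$ is bounded and $p(s_0)>0$, it follows that $p\ge c>0$ for $s\ge s_0$. This contradicts the boundedness of $F$. \qed\medskip

For the rest of this section, we consider a rotationally symmetric oval, and $o(1)$ refers to $t\to-\infty$. Since $K>0$, the function $F(\cdot,t)$ attains its maximum $\rmax(t)$ on a single orbit, the \emph{equator}, which depends smoothly on $t$. Let $\eps(t)>0$ be the value of $q$ there. Then
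\begin{equation}\label{rmax}
\tfrac d{dt}\rmax^2=-2-2\eps,\qquad\text{hence}\qquad\rmax^2\ge2|t|.
\end{equation}

\begin{corollary}\label{neck}
For all $\theta>0$ and $j\ge0$, we have $F^j\partial_s^jp=o(1)$ uniformly on $\{F^2\ge\theta|t|\}$. Moreover, $\eps=o(1)$ and $\rmax^2=(2+o(1))|t|$.
\end{corollary}

\textbf{Proof.}
By Lemma \ref{scale} and Proposition \ref{oval}, we have $F^2\le C|t|$ everywhere, and $R$ is comparable to $|t|^{-1}$ on $\{F^2\ge\theta|t|\}$. Rescale about any sequence of points in this set with $t\to-\infty$. By Proposition \ref{oval}, every limit is noncompact. Its final time slice has bounded $F$, so $p=0$ there by Proposition \ref{bounded}. This proves the first statement. The others follow from \eqref{rmax}. \qed\medskip

The following is the main estimate of this section.

\begin{proposition}\label{third}
For each $\theta\in(0,1)$, we have $|t|^{1/2}|H_{sss}|\le o(1)\,(p^2+q^2)$ uniformly on $\{F^2\ge\theta|t|\}$.
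\end{proposition}

\textbf{Proof.}
We work in $\Omega:=\{F^2\ge\frac\theta2|t|,\ t\le T\}$, with $-T$ large. There $\frac13\le|t|/F^2\le\frac2\theta$, and the functions $p$, $q$, and $m:=|t|^{1/2}H_{sss}$ are $o(1)$. Where $m\ne0$, Lemma \ref{equations} gives
\[|t|\,\D|m|\le\big(-\tfrac12+o(1)\big)\,|m|+o(1)\,(p^2+q^2).\]
Choose a smooth nonincreasing function $\psi$ with $\psi(\frac\theta2)>0$, $\psi=0$ on $[\theta,\infty)$, and $|\psi''|\le\frac1{12}$. Where $F^2\le|t|$, we have $|t|\,\D(F^2/|t|)=F^2/|t|-2+4p^2<0$. Using Lemma \ref{equations} again, we find
\begin{align*}
|t|\,\D\big(\psi(F^2/|t|)\big)&\ge-\tfrac13p^2,\\
|t|\,\D(p^2)&\ge\tfrac13p^2-4\theta^{-1}q^2,\\
|t|\,\D(q^2)&\ge-2|t|\,q_s^2\ge-4m^2-o(1)\,q^2.
\end{align*}
So $\Phi:=\psi(F^2/|t|)+p^2+20\theta^{-1}q^2$ satisfies $|t|\,\D\Phi\ge-\frac14\Phi-o(1)\,|m|$.

Fix $\delta>0$. If $-T$ is large enough, then
\[|t|\,\D(|m|-\delta\Phi)\le\big(-\tfrac14+o(1)\big)\,|m|<0\]
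wherever $|m|>\delta\Phi$. Moreover, $|m|<\delta\Phi$ where $F^2=\frac\theta2|t|$. Since $m\to0$ as $t\to-\infty$, a positive supremum of $|m|-\delta\Phi$ on $\Omega$ would be attained, and this is impossible. Hence $|m|\le\delta\Phi$ on $\Omega$. Finally, $\psi(F^2/|t|)=0$ where $F^2\ge\theta|t|$. \qed\medskip

Let $\xi$ be the signed distance from the equator divided by $\sqrt{|t|}$. We put $y:=(\rmax^2-F^2)/(2|t|)$ and denote $\xi$-derivatives by primes. Then $y'=-Fp/\sqrt{|t|}$ and $y''=-H_{ss}=q-p^2$. Proposition \ref{third} becomes
\begin{equation}\label{ode}
|y'''|\le o(1)\,(y'^2+y''^2)\qquad\text{on }\{F^2\ge\theta|t|\}.
\end{equation}
Note that $y'$ and $y''$ are bounded. We now recover the leading asymptotics of \cite{ABDS}.

\begin{corollary}\label{asymptotics}
We have $H_{ss}=-(1+o(1))\,\eps$ uniformly for bounded $\xi$. The equator moves with speed $o(|t|^{-1/2})$, and $\eps^{-1}=(2+o(1))\log|t|$.
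\end{corollary}

\textbf{Proof.}
By Corollary \ref{neck}, any bounded range of $\xi$ lies in $\{F^2\ge|t|\}$ for $-t$ large. We have $y'(0)=0$ and $y''(0)=\eps$. So \eqref{ode} and Gronwall's inequality give $|y'|+|y''|\le C\eps$ for bounded $\xi$. Using \eqref{ode} again, we see that $Q:=y''$ satisfies $Q'=o(\eps^2)$ and $Q=\eps+o(\eps^2)$.

At the equator, $H_s=0$ and $\partial_tH_s=H_{sss}$. Its speed is therefore $|H_{sss}/H_{ss}|=o(|t|^{-1/2})$. Together with $K=o(|t|^{-1})$, this gives $|t|\,\partial_t\xi=O(1)$ for bounded $\xi$. In the coordinates $(\xi,t)$, the equation for $H_{ss}$ thus reads
\[|t|\,Q_t=Q''+O(1)\,Q'+(2+o(1))\,\eps^2.\]
Fix $\chi\in C_c^\infty(\mathbb{R})$ with $\int\chi=1$, and let $\bar\eps:=\int Q\chi\,d\xi=(1+o(1))\,\eps$. Since $\int Q''\chi=-\int Q'\chi'=o(\eps^2)$, we obtain $|t|\,\frac d{dt}\bar\eps=(2+o(1))\,\bar\eps^2$. Integration gives $\bar\eps^{-1}=(2+o(1))\log|t|$. \qed

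\begin{corollary}\label{gradient}
For each $\delta\in(0,1)$, there is a constant $D$ with the following property. If $-t$ is large, then $\rmax|H_s|\le\delta\,(\rmax^2-F^2)$ at all points whose distance from the equator is at least $D\,\rmax$.
\end{corollary}

\textbf{Proof.}
Where $F\le\frac\delta2\rmax$, this follows from $|H_s|\le F$. Consider any other point, and assume without loss of generality that its coordinate is $\xi_0\ge D$. On $[\xi_0-D,\xi_0]$, the estimate \eqref{ode} holds with $\theta=\delta^2/2$, and $0\le y\le y(\xi_0)$. Let $P$ be the quadratic Taylor polynomial of $y$ at $\xi_0$, and let $Z:=D|y'(\xi_0)|+D^2|y''(\xi_0)|$. For fixed $D$, Gronwall's inequality gives $|y-P|\le o(1)\,Z$ on this interval. All norms on quadratic polynomials are equivalent, so
\[Z\le C\sup_{[\xi_0-D,\xi_0]}|P|\le C\,y(\xi_0)+o(1)\,Z\]
with a numerical constant $C$. Thus $|y'(\xi_0)|\le2C\,y(\xi_0)/D$ for $-t$ large. It suffices to take $D$ to be a large multiple of $1/\delta$. \qed

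\section{Matching two ovals and proof of Theorem \ref{uniqueness}}\label{matching}

Let $g_1(t)$ and $g_2(t)$ be rotationally symmetric ovals, and let $\eps_*>0$ be small. Each function $\eps_i(t)$ is positive and continuous, and it tends to $0$ as $t\to-\infty$. So there are times $t_i^*$ with $\eps_i(t_i^*)=\eps_*$, and $t_i^*\to-\infty$ as $\eps_*\to0$. We replace $g_i(t)$ by
\[\lambda_i^{-1}g_i\big(t_i^*+\lambda_i(t+1)\big),\qquad\lambda_i:=\tfrac12\,r_{\max,i}(t_i^*)^2.\]
From now on, all quantities refer to these normalized flows, and $o(1)$ refers to $\eps_*\to0$, uniformly in $t\le-1$.

Let $z$ be the signed distance, with respect to $g_i(t)$, from the fixed orbit which is the equator at time $-1$. We regard $F_i$ and $H_i=\frac12F_i^2+t$ as functions of $(z,t)$, and we now write $\xi:=z/\sqrt{|t|}$. At $(z,t)=(0,-1)$, we have $H_i=H_{i,z}=0$ and $H_{i,zz}=-\eps_*$. So the difference $h:=H_1-H_2$ satisfies
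\begin{equation}\label{jet}
h=h_z=h_{zz}=0\qquad\text{at }(0,-1).
\end{equation}
Let $\omega(t):=(\eps_*^{-1}+2\log|t|)^{-1}$. This function varies slowly:
\begin{equation}\label{slow}
1\le\omega(t')/\omega(t)\le(t/t')^{2\eps_*}\qquad\text{for }t\le t'\le-1.
\end{equation}

\begin{lemma}\label{normalized}
Uniformly for bounded $\xi$, we have
\begin{equation}\label{parabola}
\begin{gathered}
H_i=\omega|t|\,\big(1-|t|^{-1}-\tfrac12\xi^2+o(1)\big),\\
H_{i,z}=-\omega|t|^{1/2}(\xi+o(1)),\qquad H_{i,zz}=-\omega\,(1+o(1)).
\end{gathered}
\end{equation}
Moreover, there is a constant $\Lambda\ge2$ such that, for all small $\eps_*$,
\begin{equation}\label{slope}
24\,|t|\,H_{i,z}^2\le H_i^2\qquad\text{wherever }H_i\le-\Lambda\omega|t|.
\end{equation}
\end{lemma}

\textbf{Proof.}
Since $\lambda_i=(1+o(1))|t_i^*|$, the normalized time $t$ corresponds to the original time $(1+o(1))|t_i^*|\,t$. Corollary \ref{asymptotics} therefore gives
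\[\eps_i^{-1}=(2+o(1))(\log|t_i^*|+\log|t|)=(1+o(1))\,\omega^{-1}.\]
By \eqref{rmax} and \eqref{slow},
\[\max H_i(\cdot,t)=\int_t^{-1}\eps_i=\omega|t|\,(1-|t|^{-1}+o(1)).\]
The $z$-coordinate of the equator vanishes at $t=-1$. As long as it lies in $[-\sqrt{|t|},\sqrt{|t|}]$, its time derivative is $o(|t|^{-1/2})$, by Corollaries \ref{neck} and \ref{asymptotics}. So the equator lies at $\xi=o(1)$. We obtain \eqref{parabola} by integrating $H_{i,zz}=-(1+o(1))\,\eps_i$ from the equator.

Next, let $D$ be the constant in Corollary \ref{gradient} for $\delta=\frac1{20}$, and put $\Lambda:=D^2+2$. By \eqref{parabola}, a point with $H_i\le-\Lambda\omega|t|$ has distance at least $D\,r_{\max,i}$ from the equator. At such a point, $r_{\max,i}^2-F_i^2=2(\max H_i-H_i)\le4|H_i|$. Since $r_{\max,i}^2\ge2|t|$, this gives \eqref{slope}. \qed\medskip

We put $L:=3\sqrt\Lambda$ and measure the difference of the two solutions by
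\[N:=\sup_{t\le-1,\ |\xi|\le L}\big(|t|^{-5/4}|h|+|t|^{-3/4}|h_z|\big).\]
By \eqref{parabola}, $N$ is finite. The exponent $\frac54$ is chosen to lie between the growth rates of $P_2$ and $P_3$.

\begin{proposition}\label{outer.estimate}
There is a constant $C$ such that, for every $B$ and all sufficiently small $\eps_*$ (depending on $B$),
\[|h|\le CN\,|t|^{5/4}(1+|\xi|)^3\qquad\text{for }t\le-1,\ |\xi|\le B.\]
Moreover, if $\eps_*$ is small and $N=0$, then $F_1=F_2$ for all $t\le-1$.
\end{proposition}

\begin{proposition}\label{inner.estimate}
If $\eps_*$ is sufficiently small, then $N=0$.
\end{proposition}

These two propositions are proved in Sections \ref{outer} and \ref{inner}.\medskip

\textbf{Proof of Theorem \ref{uniqueness}.}
For small $\eps_*$, the propositions give $F_1(z,t)=F_2(z,t)$ for $t\le-1$. In both flows, the $z$-coordinate of a fixed point then solves the same ODE $\dot z=-2\int_0^zK$. Hence a single diffeomorphism identifies the normalized flows for all $t\le-1$. By forward uniqueness, they agree as long as both are defined. \qed

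\section{An $L^1$ estimate up to the tips and proof of Proposition \ref{outer.estimate}}\label{outer}

We treat the side of the equator on which $F_i$ is decreasing; the other side is handled by reversing $z$. We assume that $\eps_*$ is small. The constants $C$ and $c$ do not depend on $\eps_*$, $t$, or $B$.

For $0\le r<\sqrt{2|t|}$, define $z_i(r,t)$ by $F_i(z_i,t)=r$, and let $V_i(r,t)$ be the value of $|F_{i,z}|$ at $z_i$. We put
\[Y:=|t|-\tfrac12r^2,\qquad f:=V_1^{-1}-V_2^{-1},\qquad a:=V_1V_2.\]
Then $H_i(z_i,t)=-Y$ and $f=-\partial_r(z_1-z_2)$.

\begin{lemma}\label{kato}
Let $\varphi(Y,t)\ge0$ be smooth and supported in $\{Y>0\}$. Then, in the sense of distributions,
\[\frac d{dt}\int|f|\,\varphi\,dr\le\int|f|\,\Big[\varphi_t+a\,\big(r^2\varphi_{YY}-2\varphi_Y-2r^{-2}\varphi\big)\Big]\,dr,\]
where $\varphi_t$ is taken at fixed $Y$.
\end{lemma}

\textbf{Proof.}
By Lemma \ref{equations}, $p_t=p_{ss}+p(1-p^2)/F^2$. In the variables $(r,t)$, this becomes
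\[V_t=V^2V_{rr}+(1-V^2)\,(r^{-1}V_r+r^{-2}V)\]
for $V=V_i$ (cf. \cite{B,BDS}). Equivalently,
\[(V^{-1})_t=-V_{rr}+\Big(\frac{V^{-1}+V}r\Big)_r+\frac{2V}{r^2}.\]
Since $V_1-V_2=-af$, subtracting the two equations gives
\[f_t=(af)_{rr}+\Big(\frac{(1-a)f}r\Big)_r-\frac{2af}{r^2}.\]
As $a>0$, Kato's inequality shows that $|f|$ is a distributional subsolution of this equation for $r>0$. Smoothness at the tip gives $V_i=1+O(r^2)$, hence $f=O(r^2)$. So no boundary terms arise at $r=0$ when we integrate against $\tilde\varphi(r,t):=\varphi(Y,t)$. The factor multiplying $|f|$ is
\[(\tilde\varphi_t-r^{-1}\tilde\varphi_r)+a\,(\tilde\varphi_{rr}+r^{-1}\tilde\varphi_r-2r^{-2}\tilde\varphi),\]
which is the stated expression by the chain rule. \qed\medskip

We will cut off in the region $\mathcal{T}:=\{\Lambda\omega|t|\le Y\le2\Lambda\omega|t|\}$, where $N$ controls $f$.

\begin{lemma}\label{overlap}
In $\mathcal{T}$, we have $\sqrt{|t|}\le z_i\le L\sqrt{|t|}$. Moreover, at each time $t\le-1$,
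\[\sup_{\mathcal{T}}|z_1-z_2|+\int_{\mathcal{T}}|f|\,dr\le CN\omega^{-1}|t|^{3/4}.\]
\end{lemma}

\textbf{Proof.}
By \eqref{parabola}, $-H_i<\Lambda\omega|t|$ at $\xi=1$ and $-H_i>2\Lambda\omega|t|$ at $\xi=L$. This gives the first statement. For $1\le\xi\le L$, we have $|H_{i,z}|\ge\frac12\omega|t|^{1/2}$ and $|H_{i,zz}|\le2\omega$. Since $H_2(z_2)-H_2(z_1)=h(z_1)$, the bound for $z_1-z_2$ follows. Consequently,
\[|H_{1,z}(z_1)-H_{2,z}(z_2)|\le|h_z(z_1)|+2\omega\,|z_1-z_2|\le CN|t|^{3/4}.\]
Finally, $|f|\,dr=|H_{1,z}(z_1)^{-1}-H_{2,z}(z_2)^{-1}|\,|dY|$, and $Y$ ranges over an interval of length $\Lambda\omega|t|$. \qed\medskip

\textbf{Proof of Proposition \ref{outer.estimate}.}
Let $\chi:\mathbb{R}\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. We put
\[\varphi:=\frac1Y\,\chi\Big(\frac Y{\Lambda\omega|t|}\Big),\qquad J(t):=\int|f|\,\varphi\,dr.\]
On the support of $\varphi$, the estimate \eqref{slope} gives
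\[ar^2=|H_{1,z}(z_1)\,H_{2,z}(z_2)|\le\frac{Y^2}{24|t|}.\]
Where $Y\ge2\Lambda\omega|t|$, the bracket in Lemma \ref{kato} therefore equals
\[a\varphi\,\Big(\frac{2r^2}{Y^2}+\frac2Y-\frac2{r^2}\Big)\le\frac{3ar^2}{Y^2}\,\varphi\le\frac\varphi{8|t|}.\]
In $\mathcal{T}$, we have $r^2\ge Y$, so the bracket is at most $C(|t|Y)^{-1}+Car^2Y^{-3}\le C\omega^{-1}t^{-2}$. Lemmas \ref{kato} and \ref{overlap} now give
\[J'\le\frac J{8|t|}+CN\omega^{-2}|t|^{-5/4},\qquad\text{that is,}\qquad\big(|t|^{1/8}J\big)'\le CN\omega^{-2}|t|^{-9/8}.\]

By \eqref{parabola} at $\xi=1$ and the concavity of $F_i$, we have $V_i\ge c\,\omega$ on the support of $\varphi$. Hence $J\le C\omega^{-2}|t|^{-1/2}$, and $|t|^{1/8}J\to0$ as $t\to-\infty$. Integrating from $-\infty$ and using \eqref{slow}, we obtain
\[J\le CN\omega^{-2}|t|^{-1/4}.\]
Now integrate $\partial_r(z_1-z_2)=-f$ from $\mathcal{T}$ towards the tip. For $Y\ge2\Lambda\omega|t|$, this gives
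\begin{equation}\label{position}
|z_1-z_2|\le CN\omega^{-1}|t|^{3/4}+YJ\le CN\omega^{-2}|t|^{-1/4}\,Y.
\end{equation}
If $N=0$, then the profiles agree for $|\xi|\le L$, and by \eqref{position} they agree from there up to the tip.

In general, consider a point with $L\le\xi\le B$, and let $r:=F_1(z,t)$, so that $z_1=z$. If $\eps_*$ is small depending on $B$, then \eqref{parabola} gives $2\Lambda\omega|t|\le Y\le\omega|t|\,\xi^2$ and $z_2\le2z$. It also gives $|H_{2,z}|\le3\omega|t|^{1/2}\xi$ between $z_1$ and $z_2$. By \eqref{position},
\[|h(z,t)|=|H_2(z_2,t)-H_2(z_1,t)|\le CN|t|^{5/4}\xi^3.\]
For $|\xi|\le L$, the required bound holds by the definition of $N$. \qed

\section{A blow-up argument and proof of Proposition \ref{inner.estimate}}\label{inner}

We first derive the equation for $h$. At a fixed point of the manifold, $H_t=H_{ss}$. So in the coordinates $(z,t)$,
\[H_{i,t}=H_{i,zz}+b_iH_{i,z},\qquad b_i:=2\int_0^zK_i.\]
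Let $\sigma:=\log(F_1F_2)$, and write $\log(F_1/F_2)=\zeta h$, where
\[\zeta:=\int_0^1\big(\vartheta F_1^2+(1-\vartheta)F_2^2\big)^{-1}d\vartheta.\]
Since $K_i=-(\log F_i)_{zz}-((\log F_i)_z)^2$, we have $K_1-K_2=-(\zeta h)_{zz}-\sigma_z(\zeta h)_z$. An integration by parts gives
\begin{equation}\label{difference}
h_t-h_{zz}=b_1h_z-2H_{2,z}\,\Big(\big[(\zeta h)_z+\sigma_z\zeta h\big]_0^z-\int_0^z\sigma_{zz}\,\zeta h\Big).
\end{equation}
We regard this as a linear equation for $h$.\medskip

\textbf{Proof of Proposition \ref{inner.estimate}.}
Suppose that $N=N_k>0$ along a sequence of values $\eps_*\to0$. Choose points $(z_k,t_k)$ at which the expression defining $N_k$ is at least $\frac12N_k$. After passing to a subsequence, we are in one of two cases.
\begin{itemize}
\item The times $t_k$ are bounded. We put $\lambda_k:=1$ and $I:=(-\infty,-1]$.
\item We have $t_k\to-\infty$. We put $\lambda_k:=|t_k|$ and $I:=(-\infty,0)$.
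\end{itemize}
Rescale both flows to $\lambda_k^{-1}g_i(\lambda_kt)$, and let
\[h_k(z,t):=N_k^{-1}\lambda_k^{-5/4}\,h(\lambda_k^{1/2}z,\lambda_kt).\]
Then $h_k$ solves \eqref{difference} with the coefficients of the rescaled flows. By \eqref{parabola}, Corollary \ref{neck}, and the evolution equation, the rescaled profiles converge to $\sqrt{2|t|}$ in $C^\infty_{\mathrm{loc}}(\mathbb{R}\times I)$. So $b_1$ and $H_{2,z}$ tend to zero in $C^\infty_{\mathrm{loc}}$, while $\zeta$ and $\sigma$ stay bounded in $C^\infty_{\mathrm{loc}}$.

The functions $h_k$ are locally uniformly bounded by Proposition \ref{outer.estimate}. The same holds for $h_{k,z}(0,t)$, by the definition of $N_k$. Hence the nonlocal terms in \eqref{difference} are locally bounded. Interior $L^p$ estimates then bound $h_k$ and $h_{k,z}$ in local parabolic H\"older norms. So the right hand side of \eqref{difference} tends to zero in these norms. By Schauder estimates, a subsequence of $h_k$ converges locally uniformly on $\mathbb{R}\times I$, together with two $z$-derivatives, to a solution $v$ of the heat equation.

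The rescaled points $(z_k,t_k)$ stay in a compact subset of $\mathbb{R}\times I$, so $v$ is not identically zero. Since the constant in Proposition \ref{outer.estimate} is independent of $B$,
\[|v|\le C|t|^{5/4}(1+z^2/|t|)^{3/2}\qquad\text{on }\mathbb{R}\times I.\]
By Lemma \ref{liouville}, $v=\sum_jc_jP_j$ with $|c_j|\le C_j|t|^{5/4-j/2}$ for all $t\in I$. Letting $t\to-\infty$, we find
\[v=c_0+c_1z+c_2(z^2+2t).\]
In the first case, \eqref{jet} passes to the limit and gives $c_0=c_1=c_2=0$. In the second case, we reach the same conclusion by letting $t\to0$. This contradiction proves Proposition \ref{inner.estimate}, and with it Theorems \ref{uniqueness} and \ref{main}. \qed

\end{document}
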